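# Gap probabilities and hard-edge universality of a one-dimensional gas model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a gas with pair repulsion $|x-y|^{-\gamma}$, $0<\gamma<1$, pressed against a wall, without using the continuum approximation. We classify the Gibbs states of finite pressure of the semi-infinite gas. It follows that the particles nearest the wall have a universal joint limit law, which depends on the confining potential only through the pressure. For this law we find the asymptotic probability of a large gap containing $k$ particles. For the potential $x^q$ the exponential law of Chen and Manning holds when $q\ge(1-\gamma)/2$, and is replaced by a stretched exponential below this value.

## Introduction

The probability that an interval of a spectrum contains a given number of levels has been studied since the work of Wigner and Dyson. For logarithmic repulsion at a hard edge it is well understood. The smallest levels are described by the Bessel kernel [1] or, at general temperature, by the stochastic Bessel operator [2]. The limit is the same for a large class of potentials [3], and the asymptotics of gaps containing several levels have been worked out [4].

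A gas with power-law repulsion, now usually called the Riesz gas, was proposed in [5] for energy levels at the mobility edge. Chen and Manning [6] placed it on the half-line with the potentials $x$ and $x^2$. In the mean-field approximation they found that $(0,a)$ is empty with probability $e^{-\mathcal S}$. The scaling variable is $\mathcal S=Na$ in the first case and, up to an unspecified constant, $aN^{(3+\gamma)/(2+\gamma)}$ in the second. They expected a different law for much weaker potentials, and asked for a better understanding of the thermodynamic limit.

Later work on walls has mostly concerned continuum densities and energies. The harmonic trap is treated in [7], and higher dimensions in [8, 9]. In [9] the continuum wall pressure is expressed through the amplitude of the density singularity. Boundary layers of energy minimizers are studied in [10]. At the microscopic level, Boursier [11] proved the existence of the bulk limit of the Riesz gas on the circle. We know of no earlier microscopic limit theorem for the Gibbs measure at a hard edge when $0<\gamma<1$. Here we prove one, and with it obtain the limits of all the gap probabilities.

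Put $g(r)=r^{-\gamma}$, $f(r)=\gamma r^{-1-\gamma}$ and $\alpha=2/(1+\gamma)\in(1,2)$. The particles $0\le x_1<\dots<x_N$ have density proportional to $e^{-W}$, where

$$W=\sum_j u(x_j)+\kappa\sum_{j<k}g(x_k-x_j).\tag{1}$$

Both $u$ and $\kappa>0$ may depend on $N$. We assume that $u$ is continuous and bounded below on $[0,\infty)$ and $C^1$ on $(0,\infty)$, and that $(1+|u'|)e^{-u}$ is integrable. Let $E_N(k;a)$ be the probability that $(0,a)$ contains exactly $k$ particles. The total force, the wall pressure, a length and an effective temperature are defined by

$$P=\sum_ju'(x_j),\qquad p_N=\mathbb EP,\qquad \ell_N=(\kappa/p_N)^{1/(1+\gamma)},\qquad T_N=\frac1{p_N\ell_N}.\tag{2}$$

Integration by parts shows that $p_N$ is the density of $x_1$ at $0$, so it is positive. Our hypothesis is that the force is self-averaging and is shared among many particles:

$$\mathbb E\Big|\frac P{p_N}-1\Big|\to0,\qquad \mathbb E\sum_j|u'(x_j)|=O(p_N),\qquad \mathbb E|u'(x_j)|=o(p_N)\ \text{ for each fixed }j.\tag{3}$$

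To describe the limit, write

$$F_m=\sum_{j\le m<k}f(x_k-x_j),\qquad R_j=F_{j-1}-F_j\tag{4}$$

for the force transmitted across the $m$-th spacing and the net repulsion on particle $j$, with $F_0=0$. Consider infinite sequences $0\le x_1<x_2<\cdots$ with $F_1<\infty$, and let $\mathcal F_M$ be the $\sigma$-field generated by $(x_k)_{k>M}$. A *state at temperature* $T>0$ is a law on such sequences under which, for every $M$, the conditional density of $x_1,\dots,x_M$ given $\mathcal F_M$ is proportional to

$$\exp\Big(-\frac1T\Big[\sum_{j<k\le M}g(x_k-x_j)+\sum_{j\le M<k}\big(g(x_k-x_j)-g(x_k)\big)\Big]\Big).\tag{5}$$

A *state at* $T=0$ is a law carried by equilibria, meaning sequences with $x_1=0$ and $R_j=0$ for $j\ge2$. The *pressure* of a state is $\mathbb EF_1$. We need two constants, the first of which occurs in [6]:

$$C_\gamma=\frac{\cos(\frac{\pi\gamma}2)\,\Gamma^2(\frac{1+\gamma}2)}{2\pi\gamma^2\Gamma(\gamma)},\qquad K_\gamma=\Gamma^2\big(\tfrac{3+\gamma}2\big)\,\Gamma(1-\gamma)\sin\tfrac{\pi\gamma}2.\tag{6}$$

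**Theorem A.** *For each $T\ge0$ and $p>0$ there is exactly one state of finite pressure at temperature $T$ for which*

$$x_k/k^\alpha\to(K_\gamma/p)^{1/(1+\gamma)}\quad\text{in probability as }k\to\infty.\tag{7}$$

*Its pressure is $p$. For $T>0$, $x_1$ is exponential with mean $T/p$ and is independent of the spacings. For $T=0$ the state is deterministic. Every state of finite pressure at temperature $T$ is a mixture of these states.*

We denote the state with $p=1$ by $\xi^T=(\xi^T_k)$, and its gap probabilities by $E^T(k;a)$.

**Theorem B.** *For every $N$,*

$$\sup_{a\ge0}\big|E_N(0;a)-e^{-p_Na}\big|\le\mathbb E|P/p_N-1|.\tag{8}$$

*Assume Eq. (3). If $T_N\to T\in[0,\infty)$, then $(x_k/\ell_N)_k$ converges to $\xi^T$ in finite-dimensional distributions. If $T_N\to\infty$, then $(p_Nx_k)_k$ converges in the same sense to the Poisson process of unit rate.*

In the last section we verify Eq. (3) in the mean-field scaling $u=\beta_NNV$, $\kappa=\beta_N$, for a general class of $C^1$ potentials $V$ that press the gas against the wall. Neither convexity nor connectedness of the support is needed. The three regimes all occur, the critical one being $\beta_N\asymp N^{-2\gamma/(1+\gamma)}$.

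**Theorem C.** *For fixed $T>0$ and $k\ge1$, as $a\to\infty$,*

$$T\ln E^T(k;a)=-a+k\,\frac{4\gamma\sqrt{C_\gamma}}{1-\gamma}\,a^{(1-\gamma)/2}\,(1+o(1)).\tag{9}$$

Finally, take the model of [6] with a general power: $\kappa=1$ and $u(x)=x^q$, $q>0$. Put $q_c=(1-\gamma)/2$. Let $m_s$ be the $s$-th moment of the beta distribution with both parameters $(1+\gamma)/2$, and define $B$ by $N=2C_\gamma q\,m_qB^{q+\gamma}$.

**Theorem D.**

*(i) If $q\ge q_c$, then $p_N\to\infty$ and Eq. (3) holds. Hence $E_N(0;\mathcal S/p_N)\to e^{-\mathcal S}$, and $p_N^{1/(1+\gamma)}x_k\to\xi^0_k$ in probability for each $k$.*

*(ii) If $q>q_c$, then for every positive sequence $a=o(B)$,*

$$-\ln E_N(0;a)\sim p_Na,\qquad p_N\sim C_\gamma\,q^2m_{q-1}^2\,B^{2q+\gamma-1}.\tag{10}$$

*(iii) If $q<q_c$, then $E_N(0;a)$ decreases, without any rescaling, to a limit $E_\infty(a)$. This limit satisfies $E_\infty(0+)=1$ and $-\ln E_\infty(a)\asymp a^{2q+\gamma}$ as $a\to\infty$.*

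For $q=1$, Eq. (10) gives $\mathcal S=Na$. For $q=2$ it supplies the constant left open in [6]:

$$\mathcal S=C_\gamma^{-1/(2+\gamma)}\Big(\frac{2+\gamma}{3+\gamma}\,N\Big)^{(3+\gamma)/(2+\gamma)}a.\tag{11}$$

The main step is to show that the pressure of a state determines the growth of its particle positions. Below, $c$ and $C$ are positive constants whose values may change from line to line.

## Force balance and the gap formation probability

Consider a finite gas with weight

$$\exp\Big(-\frac1T\Big[\sum_jv(x_j)+\sum_{j<k}g(x_k-x_j)\Big]\Big).\tag{12}$$

Measuring lengths in units of $\ell_N$ puts Eq. (1) in this form, with $T=T_N$ and $\sum_jv'(x_j)=P/p_N$.

Let $\zeta=(\zeta_j)$ be a bounded Lipschitz vector field with $\zeta_1=0$ on $\{x_1=0\}$. The weight vanishes at collisions, so integration by parts gives

$$\mathbb E\Big[\sum_j\zeta_jv'(x_j)-\sum_{j<k}(\zeta_k-\zeta_j)f(x_k-x_j)\Big]=T\,\mathbb E\sum_j\partial_j\zeta_j.\tag{13}$$

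This is the identity behind the classical virial and contact theorems. The choice $\zeta_k=G\,1_{k>M}$ gives

$$\mathbb E\Big[G\sum_{k>M}v'(x_k)\Big]=\mathbb E[GF_M]+T\,\mathbb E\sum_{k>M}\partial_kG,\tag{14}$$

where $G$ must vanish at $x_1=0$ if $M=0$. Under Eq. (3), the left side is $\mathbb EG+o(\|G\|_\infty)$ for fixed $M$. Taking $G=1$ shows that $\mathbb EF_M$ is bounded uniformly in $M$ and $N$.

Suppose that $\mathbb EF_m\le\bar p$ for all $m$. The middle spacing of the block $x_j,\dots,x_{j+n}$ separates at least $n^2/4$ pairs of the block. Each of them contributes at least $f(x_{j+n}-x_j)$ to the force across that spacing. Therefore

$$\mathbb Ef(x_{j+n}-x_j)\le\frac{4\bar p}{n^2},\qquad \|g(x_{j+n}-x_j)\|_{L^{1+1/\gamma}}\le C\,\bar p^{\,\gamma/(1+\gamma)}\,n^{\alpha-2}.\tag{15}$$

We also need a comparison principle. We write $\mu\preceq\tilde\mu$ if every bounded coordinatewise increasing function has no larger mean under $\mu$ than under $\tilde\mu$.

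**Ordering lemma.** *Let $\mu,\tilde\mu$ be laws of the form (12) with the same $T$ and the same number of particles. Let their potentials be $v,\tilde v$, and let $x_j$ be restricted to intervals $I_j,\tilde I_j$. Suppose that $v-\tilde v$ is nondecreasing where both are defined, and that neither endpoint of $I_j$ exceeds the corresponding endpoint of $\tilde I_j$. Then $\mu\preceq\tilde\mu$.*

Indeed, the Holley–Preston theorem [12] states that $\mu\preceq\tilde\mu$ whenever the densities satisfy $\mu(x\wedge y)\tilde\mu(x\vee y)\ge\mu(x)\tilde\mu(y)$. The function $g$, extended by $+\infty$ to $r\le0$, is convex, so each pair factor satisfies this inequality. The one-body factors satisfy it by hypothesis.

*The exponential and Poisson laws.* Let $d_M=x_{M+1}-x_M$, with $x_0=0$. As in Stein's method for the exponential distribution [13], put $\eta(s)=e^{-a}(1-e^{\min(s,a)})$. Then $|\eta(s)|\le\min(s,1)$ and $\eta'-\eta=1_{s>a}-e^{-a}$. Take $G=G_0\,\eta(d_M/T)$, where $G_0$ is a Lipschitz function of $x_1,\dots,x_M$ with $|G_0|\le1$. Eq. (14) becomes

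$$\mathbb E\big[G_0(1_{d_M>aT}-e^{-a})\big]=\mathbb E\Big[G\Big(\sum_{k>M}v'(x_k)-1\Big)\Big]-\mathbb E[GF_M].\tag{16}$$

For $M=0$ this proves Eq. (8). For $j\le M<k$ we have $|G|f(x_k-x_j)\le\gamma g(x_k-x_j)/T$. Hence Eq. (15) gives

$$\mathbb E|G|F_M\le CM\sum_{n\ge1}\min(n^{-2},T^{-1}).$$

If $T_N\to\infty$, the right side of Eq. (16) therefore tends to zero. By induction on $M$, the variables $d_M/T_N$ converge jointly to independent unit exponentials. This is the Poisson statement of Theorem B.

*Limits at bounded temperature.* Now let $T_N\to T<\infty$. By Eq. (8), $x_1$ converges in law to $T$ times a unit exponential. For $M\ge1$ use $G=\min\{(d_M/L-1)_+,1\}$ in Eq. (14). On the support of $G$, every pair in $F_M$ is at distance at least $L$. Thus

$$\mathbb P(d_M>2L)\le o(1)+\frac{T_N}L+M\sum_{n\ge1}\min\{f(L),Cn^{-2}\}.$$

So every coordinate is tight. Any subsequential limit satisfies Eq. (15) by Fatou's lemma. In particular it has distinct coordinates and $\mathbb EF_1<\infty$.

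Let $G$ be a $C^1$ function of $x_1,\dots,x_m$ with compact support in $\{0\le x_1<\dots<x_m\}$, and let $j<m$. If $j=1$, require also that $G=0$ at $x_1=0$. Apply Eq. (13) with $\zeta_j=G$ as the only nonzero component. The term containing $v'(x_j)$ tends to zero by Eq. (3). Each term of $GR_j$ is bounded and continuous, and the tail of this series is uniformly small in $L^1$ by Eq. (15). The limit therefore satisfies

$$\mathbb E[GR_j+T\partial_jG]=0.\tag{17}$$

Suppose $T>0$. Since $m$ is arbitrary, Eq. (17) remains true conditionally on $\mathcal F_M$ for $j\le M$, simultaneously for a countable dense family of test functions. The conditional law $\mu$ of $x_1,\dots,x_M$ thus solves $T\partial_j\mu=R_j\mu$, as a distribution, on the open simplex $0<x_1<\dots<x_M<x_{M+1}$. This simplex is connected and carries all the mass. Hence $\mu$ has the density (5).

Suppose $T=0$. Then $x_1=0$, and Eq. (17) gives $R_j=0$ for $j\ge2$. Passing to the limit in Eq. (14) with $M=1$ gives $\mathbb E[G(1-F_1)]=0$, so $F_1=1$.

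We conclude that *every subsequential limit is a state of finite pressure. For $T>0$ its first particle is exponential with mean $T$, and for $T=0$ it has $F_1=1$ almost surely.* The linear potential $v(x)=x/N$ satisfies Eq. (3) at any temperature, so such states exist for every $T\ge0$.

## States of the semi-infinite model

Fix a state of finite pressure. At $T=0$ we treat each equilibrium separately, and expectations may be omitted. Eq. (13) holds conditionally on $\mathcal F_M$, with $v=0$, for fields with $\zeta_k=0$ for $k>M$. At $T=0$ it says simply that $\sum_j\zeta_jR_j=0$. The field $\zeta_j=1_{1<j\le M}$ gives

$$\pi_M:=\mathbb E[F_M\mid\mathcal F_M]=\mathbb E[F_1\mid\mathcal F_M].\tag{18}$$

Thus Eq. (15) holds with $\bar p=\mathbb EF_1$. By backward martingale convergence, $\pi_M$ tends almost surely to

$$\Pi:=\mathbb E\Big[F_1\,\Big|\,\bigcap_M\mathcal F_M\Big]\in(0,\infty).$$

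We call the state *pure* if $\Pi$ is constant.

*Step 1: an approximate equilibrium.* Let $b_k=k^\alpha$, and let $e_k$ be the value of $R_k$ at this configuration. Since $\alpha(1+\gamma)=2$,

$$e_k=\gamma k^{-2}\sum_{l\ge1,\ l\ne k}h(l/k),\qquad h(t)=\operatorname{sgn}(1-t)\,|1-t^\alpha|^{-1-\gamma}.$$

The substitution $t\to1/t$ shows that the integrals of $h$ over $(0,1-\epsilon)$ and $(1/(1-\epsilon),\infty)$ cancel. As $1/(1-\epsilon)=1+\epsilon+O(\epsilon^2)$, the principal value of $\int_0^\infty h$ is zero.

Subtract from $h$ the function $\alpha^{-1-\gamma}\operatorname{sgn}(1-t)|1-t|^{-1-\gamma}1_{0<t<2}$. It is odd about $t=1$, so neither the sum nor the principal value changes. The remainder is integrable and is $O(|t-1|^{-\gamma})$ near $1$. Its total variation on $\{|t-1|\ge1/k\}$ is $O(k^\gamma)$. Comparing its sum with its integral, we find

$$|e_k|\le Ck^{\gamma-2},\qquad\text{so that}\quad\sum_k|e_k|<\infty.\tag{19}$$

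For later use, the substitution $s=tw$ gives, for every $m>0$,

$$\int_0^m\!ds\int_m^\infty\!dt\,f(t^\alpha-s^\alpha)=\gamma\int_0^1\frac{\ln(1/w)\,dw}{(1-w^\alpha)^{1+\gamma}}=-\frac\gamma{\alpha^2}\,\frac d{dz}\frac{\Gamma(z)\Gamma(-\gamma)}{\Gamma(z-\gamma)}\bigg|_{z=1/\alpha}=K_\gamma.\tag{20}$$

The last equality follows from the reflection formulae, because $z-\gamma=1-z$ at $z=1/\alpha$.

*Step 2: the ratio $r_k=x_k/b_k$ varies slowly.* We test the force balance against a function of this ratio. The device is modelled on the discrete Picone inequalities for nonlocal operators [14].

Fix $0<\delta<1$. Let $\phi(r)$ be the length of $[0,r]\cap[\delta,1/\delta]$, and let $\Phi(r)=\int_0^r\phi'(t)t^{-1-\gamma}dt$. Write $\phi_k=\phi(r_k)$ and $\Phi_k=\Phi(r_k)$. For $j<k$ put

$$D_{jk}=(\Phi_k-\Phi_j)f(b_k-b_j)-(\phi_k-\phi_j)f(x_k-x_j)=\int_{r_j}^{r_k}\phi'(t)\big[f(t(b_k-b_j))-f(x_k-x_j)\big]dt.$$

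For $t$ between $r_j$ and $r_k$, the difference

$$(x_k-x_j)-t(b_k-b_j)=(r_k-t)b_k+(t-r_j)b_j$$

has the sign of $r_k-r_j$ and has modulus at least $|\phi_k-\phi_j|b_j$. Where $\phi'(t)\neq0$, both $t(b_k-b_j)$ and $|\phi_k-\phi_j|b_j$ are at most $b_k/\delta$. Since $f$ is convex and decreasing,

$$D_{jk}\ge|f'(2b_k/\delta)|\,b_j\,(\phi_k-\phi_j)^2=c_\delta\,(j/k)^\alpha k^{-2}(\phi_k-\phi_j)^2.\tag{21}$$

Next we bound the sum of the $D_{jk}$. Apply Eq. (13) with $\zeta_j=\phi_j1_{j\le M}$, and drop the nonnegative terms with $j\le M<k$. This gives

$$-\mathbb E\sum_{j<k\le M}(\phi_k-\phi_j)f(x_k-x_j)\le T\sum_jb_j^{-1}<\infty.$$

For the configuration $b$ we have $F_M=-\sum_{j\le M}e_j$. Hence

$$\sum_{j<k\le M}(\Phi_k-\Phi_j)f(b_k-b_j)=\sum_{j\le M}\Phi_je_j+\sum_{j\le M<k}\Phi_jf(b_k-b_j)\le2\|\Phi\|_\infty\sum_j|e_j|.$$

Both bounds are independent of $M$, so $\sum_{j<k}D_{jk}<\infty$ almost surely. We claim that for every $L>1$, almost surely,

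$$\max_{M/L\le j,k\le LM}|\phi_k-\phi_j|\to0\qquad(M\to\infty).\tag{22}$$

Suppose that $\phi_k-\phi_j\ge\theta>0$ for two indices in this window. The sequence $x$ is increasing, and $\phi$ is Lipschitz in $\ln r$. So there is $\epsilon=\epsilon(\theta,\delta)>0$ such that $\phi_{k'}-\phi_{j'}\ge\theta/2$ whenever $k\le k'\le(1+\epsilon)k$ and $j/(1+\epsilon)\le j'\le j$. By Eq. (21), these pairs contribute at least $c(\theta,\delta,L)>0$ to the tail of a convergent series. This is impossible for large $M$, which proves Eq. (22).

*Step 3: the pressure determines the ratio.* The field $\zeta_j=(x_j/x_{M+1})1_{j\le M}$ gives the virial identity

$$\pi_M=\frac1{x_{M+1}}\Big(TM+\mathbb E\Big[\sum_{j\le M,\ k>j}\big(\min(x_k,x_{M+1})-x_j\big)f(x_k-x_j)\,\Big|\,\mathcal F_M\Big]\Big).$$

Put $\rho_M=x_{M+1}/M^\alpha$ and fix $L\ge2$. Let $M^\alpha U_M$ be the part of the sum with $k\le LM$. The rest of the sum, divided by $x_{M+1}$, is at most $\sum_{j\le M,\,k>LM}f(x_k-x_j)$. By Eq. (15),

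$$\pi_M=\frac{TM^{1-\alpha}+\mathbb E[U_M\mid\mathcal F_M]}{\rho_M}+\Delta_M,\qquad \Delta_M\ge0,\quad\mathbb E\Delta_M\le \frac CL,\tag{23}$$

with $C$ independent of $L$ and $M$.

Each term of the sum is at most $\gamma g(x_k-x_j)$. For fixed $L$, Eq. (15) therefore bounds $U_M$ in $L^{1+1/\gamma}$, uniformly in $M$. It also shows that the terms with $j\le\epsilon M$ or $k-j\le\epsilon M$ contribute $O(\epsilon^{\alpha-1})$ to this norm.

Eq. (15) bounds $\rho_M^{-\gamma}$ in $L^{1+1/\gamma}$ as well, so $\rho_M$ stays away from $0$ in probability. Since $\pi_M\to\Pi>0$, we can choose $L$ so that $\Delta_M<\pi_M/2$ with probability as near one as we wish. Eq. (23) then shows that $\rho_M$ is bounded in probability. Thus $\rho_M$ is tight in $(0,\infty)$. As $\delta$ is arbitrary in Eq. (22), it follows that for every $L$,

$$\max_{M/L\le k\le LM}|r_k/\rho_M-1|\to0\quad\text{in probability}.\tag{24}$$

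By Eq. (24), the terms of $U_M$ with $j>\epsilon M$ and $k-j>\epsilon M$ are asymptotically a Riemann sum. Letting $\epsilon\to0$, we get $U_M-\rho_M^{-\gamma}J_L\to0$ in probability, where

$$J_L=\int_0^1ds\int_s^Ldt\,\big(\min(t^\alpha,1)-s^\alpha\big)f(t^\alpha-s^\alpha).$$

The moment bounds make this a convergence in $L^1$, so it survives conditioning on $\mathcal F_M$. Write $\min(t^\alpha,1)-s^\alpha=\int_0^11_{s<m<t}\,d(m^\alpha)$. Eq. (20) then shows that $J_L\uparrow K_\gamma$. Letting $M\to\infty$ and then $L\to\infty$ in Eq. (23), we obtain $K_\gamma\rho_M^{-1-\gamma}\to\Pi$. That is,

$$x_k/k^\alpha\to\Lambda:=(K_\gamma/\Pi)^{1/(1+\gamma)}\quad\text{in probability}.\tag{25}$$

So a state of finite pressure satisfies Eq. (7) if and only if it is pure with pressure $p$.

The variable $\Pi$ is measurable with respect to every $\mathcal F_M$. Conditioning on it therefore preserves Eq. (5), and gives states of pressure $\Pi$. These states are pure, since Eq. (25) holds almost surely along a subsequence. Hence every state of finite pressure is a mixture of pure states.

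*Step 4: the first particle, and existence.* Let $T>0$ and take a pure state of pressure $p$. Apply Eq. (13) with a single component $\zeta_1$ depending only on $x_1$. This shows that $x_1$ has density $T^{-1}\mathbb E[F_11_{x_1>a}]$ at $a$.

When $\mathbb P(x_1>a)>0$, the law of $(x_k-a)_k$ given $x_1>a$ is again a state of finite pressure. It has the same limit $\Lambda$, so it is pure with pressure $p$. Thus $\mathbb E[F_1\mid x_1>a]=p$, and

$$\mathbb P(x_1>a)=e^{-pa/T}.\tag{26}$$

For a general state of finite pressure, it follows that $\mathbb P(x_1>a)=\mathbb Ee^{-\Pi a/T}$. By uniqueness of Laplace transforms, the subsequential limits of the previous section have $\Pi=1$. At $T=0$ we already know this. So all these limits are pure with pressure $1$.

Dilation by $\lambda$ changes $(T,p)$ into $(\lambda^{-\gamma}T,\lambda^{-1-\gamma}p)$. Hence pure states exist for all $T\ge0$ and $p>0$.

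*Step 5: uniqueness for $T>0$.* Let $x$ and $z$ be independent samples of pure states with pressures $p$ and $p+\epsilon$. We first show that $z\preceq x$.

Choose $\Lambda_z<\lambda<\lambda'<\Lambda_x$ and fix $L\ge2$. By Eqs. (24) and (25), with probability tending to one we have $z_k\le\lambda b_k$ and $x_k\ge\lambda'b_k$ for all $M<k\le LM$. On this event, convexity of $f$ gives, for $0\le t<z_{M+1}$,

$$\sum_{M<k\le LM}\big[f(z_k-t)-f(x_k-t)\big]\ge\sum_{M<k\le2M}\big[f(\lambda b_k)-f(\lambda'b_k)\big]\ge\frac cM,$$

with $c$ independent of $L$. The remaining force from $x$ is at most $\sum_{k>LM}f(x_k-x_{M+1})$, whose mean is at most $C/(LM)$.

Hence, outside an event of probability $C/L+o(1)$, the exterior particles of $z$ exert a larger force than those of $x$ at every point of $[0,z_{M+1})$. The ordering lemma then applies to the two conditional laws (5). Letting $M\to\infty$ and then $L\to\infty$ gives $z\preceq x$ for all finite-dimensional marginals.

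By Strassen's theorem [15], stochastically ordered sequences can be coupled so that $z_k\le x_k$ for all $k$. In this coupling Eq. (26) gives $\mathbb E(x_1-z_1)=T/p-T/(p+\epsilon)$, which tends to zero with $\epsilon$. Also

$$\mathbb E\sum_{k\ge2}\big[f(z_k-z_1)-f(x_k-z_1)\big]=p+\epsilon-\mathbb E\sum_{k\ge2}f(x_k-z_1).\tag{27}$$

The last sum is at most $F_1(x)$, whose law is fixed and integrable. Its difference from $F_1(x)$ tends to zero in probability. So the right side of Eq. (27) tends to zero. The $k$-th term on the left is at least $|f'(x_k)|(x_k-z_k)\ge0$. Hence $x_k-z_k\to0$ in probability for every $k$.

Now fix one pure state of pressure $p+\epsilon$ for each $\epsilon>0$. We have shown that, as $\epsilon\to0$, this family converges to every pure state of pressure $p$. There is therefore only one such state. In particular, the shifted conditional state in Step 4 equals the original state. This is the independence of $x_1$ and the spacings.

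*Step 6: uniqueness for $T=0$.* Let $x$ and $y$ be equilibria with the same pressure, and put $z=\lambda y$ with $0<\lambda<1$. By Eq. (25), $z_k-x_k\to-\infty$.

Suppose that $z-x$ has a positive maximum. It is attained at some $j\ge2$, since $z_1=x_1=0$. Then $z_k-z_j\le x_k-x_j$ for $k>j$. Likewise $z_j-z_k\ge x_j-x_k$ for $k<j$, strictly so for $k=1$. This gives $R_j(z)<R_j(x)$, although both vanish. Hence $\lambda y\le x$. Letting $\lambda\uparrow1$ and exchanging $x$ and $y$ gives $x=y$.

This proves Theorem A. Every subsequential limit of the finite gases is pure with pressure $1$, and so equals $\xi^T$. This completes the proof of Theorem B. ∎

## Gaps containing $k$ particles

By Theorem B we may compute with the linear potential $v(x)=x/N$ at fixed $T>0$. Fix $k\ge1$. Let $S_N(a)=\mathbb P(x_{k+1}>a)$, and write $\mathbb E_a$ for expectation given $x_{k+1}>a$. Eq. (14), with $M=k$ and $G$ a function of $x_{k+1}$, gives

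$$-T\,\frac{S_N'(a)}{S_N(a)}=1-\frac kN-\mathbb E_aF_k.\tag{28}$$

In particular $\mathbb E_aF_k\le1-k/N$.

Eq. (13) remains valid under $\mathbb E_a$ for fields that vanish for $j>k$. It gives $\mathbb E_aF_i=\mathbb E_aF_k+(k-i)/N\le1$ for $1\le i\le k$. By Hölder's inequality, $\mathbb E_a\,g(x_j-x_i)\le C$ for $i<j\le k$. Now take $\zeta_i=\min\{x_i/(\epsilon a),1\}$ for $i\le k$, where $0<\epsilon<1$. Eq. (13) gives

$$\mathbb E_a\sum_{i\le k<j}\zeta_if(x_j-x_i)\le\frac1{\epsilon a}\Big(Tk+\gamma\,\mathbb E_a\sum_{i<j\le k}g(x_j-x_i)\Big)\le\frac C{\epsilon a}.$$

If $\zeta_i<1$, then $x_j-x_i\ge(1-\epsilon)x_j$ for $j>k$. With $\Sigma=\sum_{j>k}f(x_j)$ we therefore have

$$k\,\mathbb E_a\Sigma\le\mathbb E_aF_k\le k(1-\epsilon)^{-1-\gamma}\,\mathbb E_a\Sigma+\frac C{\epsilon a}.\tag{29}$$

The function $\Sigma$ is decreasing, and the ordering lemma bounds its mean on both sides. First, the law given $x_{k+1}>a$ is dominated by the law given $x_1>a$. Since $v$ is linear, the latter is the unconditioned gas shifted by $a$. Second, if we condition also on $x_1,\dots,x_k$, the remaining particles dominate a gas of $N-k$ particles in the potential $v$, shifted by $a$.

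Before the shift, both comparison gases converge to $\xi^T$, and Eq. (15) controls the tails of the sums. With $\Psi(a)=\sum_{j\ge1}\mathbb Ef(a+\xi_j^T)$ we obtain

$$\Psi(a)-kf(a)\le\liminf_N\mathbb E_a\Sigma\le\limsup_N\mathbb E_a\Sigma\le\Psi(a).\tag{30}$$

The $j$-th term of $\Psi$ is at most $\min\{f(a),4(j-1)^{-2}\}$. Put $j=\lceil ta^{1/\alpha}\rceil$, and use Eq. (7) and dominated convergence. As $a\to\infty$,

$$\Psi(a)\sim a^{-1/\alpha}\int_0^\infty f\big(1+K_\gamma^{1/(1+\gamma)}t^\alpha\big)dt=\frac{\gamma\,\Gamma^2(1/\alpha)}{\alpha\,\Gamma(1+\gamma)\sqrt{K_\gamma}}\,a^{-1/\alpha}=2\gamma\sqrt{C_\gamma}\,a^{-(1+\gamma)/2}.\tag{31}$$

This is much larger than $1/a$ and $f(a)$, the error terms in Eqs. (29) and (30).

Integrate Eq. (28) and let $N\to\infty$, using $0\le\mathbb E_aF_k\le1$. We have $S_N(a)\to\mathbb P(\xi^T_{k+1}>a)$, because $\xi^T_{k+1}$ has no atoms by Theorem A. Now let $a\to\infty$ and then $\epsilon\to0$. This shows that $T\ln\mathbb P(\xi^T_{k+1}>a)$ equals the right side of Eq. (9). Finally,

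$$E^T(k;a)=\mathbb P(\xi^T_{k+1}>a)-\mathbb P(\xi^T_k>a).$$

The second term is negligible, by the same result for $k-1$, or by Eq. (26) when $k=1$. This proves Theorem C. ∎

## Strong and weak confining potentials

*General potentials.* Let $V\ge0$ be $C^1$ on $[0,\infty)$. Assume that $e^{-V}$ is integrable, and that $V\to\infty$ and $V'=o(V)$ at infinity. Take $u=\beta_NNV$ and $\kappa=\beta_N$, with $N\beta_N\to\infty$. Let $\mu_V$ be the unique probability measure on $[0,\infty)$ minimizing the strictly convex energy

$$I(\mu)=\int V\,d\mu+\frac12\iint g(|x-y|)\,d\mu(x)\,d\mu(y).$$

We assume that the gas presses on the wall, in the sense that $P_V:=\int V'd\mu_V>0$.

The empirical measure $\nu_N$ converges to $\mu_V$ in probability. This is standard (compare [16]), and we recall the argument, which does not use $V'$. Apply the Gibbs variational principle with one-particle reference measure proportional to $e^{-V}dx$. As trial law take $\nu^{\otimes N}$, where $\nu$ has bounded density and compact support. This gives

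$$\mathbb E\Big[W-\sum_jV(x_j)\Big]\le\beta_NN^2I(\nu)+O(N).$$

Such measures $\nu$ approximate the minimum of $I$, by truncation and mollification. Hence $\limsup\mathbb EW/(\beta_NN^2)\le I(\mu_V)$. It follows that $\mathbb E\int Vd\nu_N$ is bounded, so the laws of $\nu_N$ are tight. By truncating $g$ we see that any limit in law satisfies $\mathbb EI\le I(\mu_V)$, and so equals $\mu_V$.

For every $\epsilon>0$ we have $|V'|\le\epsilon V+C_\epsilon$. Therefore $\int V'd\nu_N\to P_V$ in $L^1$, the mean of $\int|V'|d\nu_N$ is bounded, and $\mathbb E\max_j|V'(x_j)|=o(N)$. This verifies Eq. (3), with

$$p_N\sim\beta_NN^2P_V,\qquad \ell_N\sim(N^2P_V)^{-1/(1+\gamma)},\qquad T_N^{-1}\sim\beta_N(N^2P_V)^{\gamma/(1+\gamma)}.\tag{32}$$

*Powers $q\ge1$.* From now on $\kappa=1$ and $u(x)=x^q$. We work in the original units, so that Eq. (12) holds with $T=1$ and $v=u$. Let $p_N(a)$ be the pressure for the shifted potential $u_a(x)=u(x+a)$. The gap probability is the ratio of the partition functions of $u_a$ and $u$. Differentiating in $a$ gives the exact formula

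$$-\ln E_N(0;a)=\int_0^ap_N(s)\,ds.\tag{33}$$

The substitution $x=N^{1/(q+\gamma)}y$ puts the model in the mean-field form, with $V(y)=y^q$ and $\beta_N=N^{-\gamma/(q+\gamma)}$. The empirical measure therefore converges, for every $q>0$. The same argument gives the same limit for $u_a$ when $a=o(B)$.

We construct the limiting density by superposing equilibrium measures of intervals, as is done for the logarithmic kernel in [17]. Let $\omega_t$ be the beta distribution with both parameters $(1+\gamma)/2$, dilated to $[0,t]$. Its potential is $t^{-\gamma}U(x/t)$. By the classical identity

$$\int_0^1\frac{[y(1-y)]^{(\gamma-1)/2}}{|x-y|^\gamma}\,dy=\frac\pi{\cos(\pi\gamma/2)},\qquad0\le x\le1,$$

we have $U=U_0:=1/(2\gamma C_\gamma)$ on $[0,1]$, and $U<U_0$ on $(1,\infty)$.

Put $\sigma=c_0\int_0^B\omega_t\,d(t^{q+\gamma})$. Its potential at $x\ge0$ is

$$A-c_0\int_0^{\min(x,B)}t^{-\gamma}\big(U_0-U(x/t)\big)\,d(t^{q+\gamma}),\qquad A=c_0U_0\frac{q+\gamma}qB^q.$$

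By scaling, we can choose $c_0$, independently of $B$, so that the subtracted term equals $x^q$ for $x\le B$. It is then at most $x^q$ for $x>B$. These are the variational conditions, so $\sigma$ is the equilibrium measure of mass $c_0B^{q+\gamma}$.

Integrating the equality on $[0,B]$ against $\omega_B$ gives $c_0U_0+m_q=c_0U_0(q+\gamma)/q$. Thus $c_0=2C_\gamma qm_q$, and $\sigma$ has mass $N$. For $q>q_c$ we have $m_q/m_{q-1}=(2q+\gamma-1)/(2q+2\gamma)$, and hence

$$\int u'd\sigma=c_0\,q\,m_{q-1}\int_0^Bt^{q-1}\,d(t^{q+\gamma})=C_\gamma q^2m_{q-1}^2B^{2(q-q_c)}.\tag{34}$$

For $q=q_c$ the integral is infinite.

When $q\ge1$, the argument leading to Eq. (32) applies. It gives Eq. (3), and it gives $p_N(a)\sim\int u'd\sigma$ for every sequence $0\le a=o(B)$. With Eq. (33), this proves (i) and (ii) of Theorem D for $q\ge1$.

*Three estimates for $q<1$.* Consider the gas with potential $u_a$, $a\ge0$, and write $p=p_N(a)$. Since $u_a'>0$, Eq. (15) holds with $\bar p=p$.

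First, take $\zeta_j=\chi(x_j)$ in Eq. (13), where $\chi$ is increasing, $\chi(0)=0$ and $\chi\le1$. This gives $\mathbb E\sum_j\chi'(x_j)\le p$. Hence the one-point density is at most $p$, and for every $\delta>0$,

$$\mathbb E\sum_j\big(u'(x_j)-u'(\delta)\big)_+\le p\,\delta^q.\tag{35}$$

Second, Eq. (15) gives $\mathbb P(x_{n+1}\le x)\le4p/(n^2f(x))$. So the mean number of particles in $[0,x]$ is at most $1+C\sqrt p\,x^{1-q_c}$. For bounded $\psi$ decreasing to zero, integration by parts yields

$$\mathbb E\sum_j\psi(x_j)\le\psi(0)+C\sqrt p\int_0^\infty\psi(x)\,x^{-q_c}\,dx.\tag{36}$$

Third, the ordering lemma gives

$$(x_1,\dots,x_{N-1})^{(N)}\ \preceq\ (x_1,\dots,x_{N-1})^{(N-1)}\ \preceq\ \big((x_2,\dots,x_N)^{(N)}\ \big|\ x_1=0\big),\tag{37}$$

where superscripts denote the number of particles. For the first relation, condition on $x_N$, which adds a wall and an increasing potential. For the second, the particle at the origin adds a decreasing potential.

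*Powers $q_c\le q<1$.* Let $0\le a=o(B)$. Convergence of the empirical measure gives

$$\mathbb E\sum_j\min\{u_a'(x_j),u'(\epsilon B)\}\sim c_\epsilon B^{2(q-q_c)}.$$

As $\epsilon\downarrow0$, $c_\epsilon$ increases to the constant in Eq. (34). For $q=q_c$ that constant is infinite, so $p_N\to\infty$. For $q>q_c$, Eqs. (35) and (36) bound the omitted part of $p$ by

$$p\,\delta^q+u'(\delta)+C\sqrt p\,(\epsilon B)^{q-q_c}.$$

It follows first that $p=O(B^{2(q-q_c)})$. Letting $\epsilon,\delta\to0$ after $N\to\infty$ then gives $p\sim\int u'd\sigma$. With Eq. (33), this proves (ii).

It remains to verify Eq. (3), where $a=0$. The second condition holds because $u'>0$. The third follows from $\mathbb Eu'(x_j)\le u'(\delta)+p\,\delta^q$ and $p\to\infty$.

For the first, put $\psi=\min\{u',u'(\delta)\}$ and $G=\sum_j\psi(x_j)\le P$. Integrate by parts along the common translation of all the particles, this time keeping the boundary term at the wall:

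$$\mathbb E[GP]=\mathbb E\sum_j\psi'(x_j)+p\,\mathbb E[G\mid x_1=0].$$

The function $\psi$ is positive and nonincreasing. So the first term is at most zero, and Eq. (37) gives $\mathbb E[G\mid x_1=0]\le u'(\delta)+\mathbb EG$. Hence $\mathbb EG^2\le p^2+p\,u'(\delta)$. By Eq. (35), $0\le\mathbb E(P-G)\le p\,\delta^q$. Consequently

$$\operatorname{Var}(G/p)\le\frac{u'(\delta)}p+2\delta^q.$$

Letting $N\to\infty$ and then $\delta\to0$ shows that $P/p\to1$ in $L^1$. Since $T_N=p_N^{-\gamma/(1+\gamma)}\to0$, Theorem B now gives (i).

*Powers $q<q_c$.* For $a>0$, Eq. (36) with $\psi=u_a'$ reads $p\le u'(a)+C\sqrt p\,a^{q-q_c}$. The integral converges at infinity because $q<q_c$. Thus $p_N(a)\le2u'(a)+Ca^{2q+\gamma-1}$, and by Eq. (33),

$$-\ln E_N(0;a)\le2a^q+Ca^{2q+\gamma}\quad\text{for all }N\text{ and }a.\tag{38}$$

By Eq. (37), $E_N(0;a)$ decreases with $N$. Its limit $E_\infty(a)$ obeys the same bound, so $E_\infty(0+)=1$.

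For the lower bound, apply Eq. (13) with $\zeta_j=x_j$ to the potential $u_s$. This field is admissible by truncation. With Eq. (15) we get

$$\mathbb E\sum_jx_ju_s'(x_j)\le N+C\,p_N(s)^{\gamma/(1+\gamma)}N^\alpha.$$

Since $(1+x/s)u_s'(x)\ge qs^{q-1}$, it follows that

$$qNs^{q-1}\le p_N(s)+s^{-1}\big(N+C\,p_N(s)^{\gamma/(1+\gamma)}N^\alpha\big).$$

Choose $N=\lceil a^{q+\gamma}\rceil$, let $a/2\le s\le a$, and write $p_N(s)=\tau a^{2q+\gamma-1}$. The last inequality implies

$$q\le\tau+Ca^{-q}+C\tau^{\gamma/(1+\gamma)}.$$

So $\tau\ge c>0$ for large $a$. By Eq. (33),

$$-\ln E_\infty(a)\ge-\ln E_N(0;a)\ge c\,a^{2q+\gamma}.$$

This completes the proof of Theorem D. ∎

These results answer the question about the thermodynamic limit raised in [6]. The scaling variable is $\mathcal S=p_Na$, the work done against the wall pressure. For $u=x^q$ with $q\ge q_c$, it describes only the first particle, which lies at a distance of order $1/p_N$ from the wall. The following particles are frozen on the much larger scale $p_N^{-1/(1+\gamma)}$. For $q<q_c$ the pressure stays bounded, and the exponent $2q+\gamma<1$ depends on the potential.

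We have not determined the constant in Theorem D(iii), or a rate for the convergence to $\xi^T$. Gaps in the bulk and the multi-interval inversion problem of [6] are not treated here.
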